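\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{cite}

\newtheorem{lm}{Lemma}[section]
\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}{Proposition}[section]
\newtheorem{exmp}{Example}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}

\title{\bf The classical stirred tank reactor with a first-order exothermic
reaction: Birhythmicity and five limit cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the coexistence of periodic regimes in the classical two-variable model
of a stirred tank reactor. Let $\eps$ be the reciprocal of the dimensionless
activation energy. We prove that the reactor can have two stable limit cycles
around a unique steady state if and only if $\eps<1/4$. The same condition is
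necessary and sufficient for four limit cycles to occur. This range includes the
exponential approximation $\eps=0$, and it is the whole range in which the
reactor can oscillate. For $\eps$ slightly below $1/4$ we obtain five limit
cycles. The proofs use no numerical integration.
\end{abstract}

\section{Introduction and main results}

Self-sustained oscillations of a planar model correspond to its limit cycles.
When two stable cycles coexist the model is called \emph{birhythmic}: a
disturbance can switch it permanently from one rhythm to another. Counting
coexisting cycles is a global problem, and it is difficult even for Li\'enard
equations. For instance, the classical quintic case was settled only recently
\cite{OAI}, and the related general criteria of \cite{CCT} concern a single
potential well.

The continuous stirred tank reactor is a basic nonlinear model of chemical
engineering and combustion theory \cite{BA,AA}. A reactant flows through a cooled,
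well-mixed vessel and is consumed by one first-order exothermic reaction. With
time measured in residence times, its concentration $C_A$ and the temperature $T$
satisfy
\[
\dot C_A=C_f-C_A-k_0e^{-E/RT}C_A,\qquad
\dot T=T_f-T-\beta(T-T_c)+Qk_0e^{-E/RT}C_A .
\]
Here $C_f$ and $T_f$ refer to the feed, $T_c$ is the coolant temperature, $E$ is
the activation energy, $R$ is the gas constant, and $k_0,Q,\beta>0$. Put
\[
T_0=\frac{T_f+\beta T_c}{1+\beta},\quad \eps=\frac{RT_0}{E},\quad
x=\frac{T-T_0}{\eps T_0},\quad c=\frac{C_A}{C_f},\quad
D=k_0e^{-1/\eps},\quad B=\frac{QC_f}{\eps T_0}.
\]
Then, on the domain $1+\eps x>0$,
\begin{equation}\label{R}
\dot c=1-c-Dck(x),\qquad \dot x=-\gamma x+BDck(x),
\end{equation}
where
\[
k(x):=\exp\frac{x}{1+\eps x},\qquad \gamma:=1+\beta .
\]
We also allow $\eps=0$, which is the widely used exponential approximation.
System \eqref{R} is known as the Uppal--Ray--Poore or Zel'dovich--Semenov model.

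Its phase portraits have been studied for more than fifty years. Poore \cite{P}
and Uppal, Ray and Poore \cite{URP} combined Hopf bifurcation with simulation,
and Vaganov, Samoilenko and Abramov \cite{VSA} enlarged the list of portraits.
Golubitsky and Keyfitz \cite{GK} treated the steady states by singularity theory,
and Guckenheimer \cite{G} considered bifurcations of higher codimension. Further
bifurcation diagrams were obtained in \cite{BVT,STV}. The global parts of these
diagrams rest on numerical computation or on plausible completion of local
information. We know of no earlier proof that three limit cycles of \eqref{R} can
coexist, and of no report of five.

In this paper we determine exactly the activation energies for which the reactor
can be birhythmic, and those for which it can have more than three limit cycles.
A limit cycle is called \emph{stable} (\emph{unstable}) if it attracts (repels)
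nearby orbits on both sides. Let
\[
\mathcal G:=\{(B,D,\beta): B>0,\ D>0,\ \beta>0\}.
\]

\begin{thm}\label{mr1}
Fix $\eps\ge0$. If $\eps\ge1/4$, system \eqref{R} has no closed orbits. If
$0\le\eps<1/4$, each of the following holds on some nonempty open subset of
$\mathcal G$:
\begin{description}
\item[(a)] system \eqref{R} has a unique equilibrium, surrounded by at least
three limit cycles, two of which are stable;
\item[(b)] system \eqref{R} has at least four limit cycles, two stable and two
unstable.
\end{description}
\end{thm}

\begin{thm}\label{mr2}
There is $\eps_0\in(0,1/4)$ such that, for every $\eps\in(\eps_0,1/4)$, system
\eqref{R} has at least five limit cycles on a nonempty open subset of
$\mathcal G$. Four of them surround three equilibria, and the fifth surrounds a
single equilibrium.
\end{thm}

Theorem \ref{mr1} comes from a cuspidal loop, that is, an orbit homoclinic to a
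nilpotent cusp. Generic unfoldings of such loops, including the appearance of
four limit cycles, were studied by Dumortier, Roussarie and Sotomayor \cite{DRS}.
We show that the reactor has a cuspidal loop for every $\eps<1/4$. The loop is not
explicit, so we unfold it without assuming that its multiplier differs from one
or that it breaks transversally.

Theorem \ref{mr2} comes from a scaling limit which leads to cubic Li\'enard
equations with small quadratic damping \cite{KKR}. For those equations the
configuration of five cycles is due to Dumortier and Li \cite{DL}. We include a
short proof of the sign changes that we need.

\begin{rem}
The range of $\eps$ in Theorem \ref{mr1} is sharp, but the numbers of cycles in
both theorems are lower bounds. We do not determine the maximal number of limit
cycles of \eqref{R}. Some configurations in Theorem \ref{mr1} may be visible, for
particular $\eps$, in earlier numerical diagrams.
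\end{rem}

Section 2 reduces \eqref{R} to a Li\'enard system and describes its degenerate
equilibria. Section 3 constructs the loop and the limit cycles. The theorems are
proved in Section 4. Section 5 locates the relevant parameters, and Section 6
concludes.

\section{Equilibria and local bifurcations of system \eqref{R}}

Set $\kappa(x)=Dk(x)$ and $p(x)=xk'(x)/k(x)=x/(1+\eps x)^2$. Use
$y=Bc-\gamma x/\kappa(x)$ in place of $c$, and divide the vector field by
$\kappa>0$. System \eqref{R} becomes
\begin{equation}\label{L}
\dot x=y,\qquad \dot y=-g(x)-f(x)y,\qquad g=\frac{\varphi}{\kappa},\quad
f=\frac{\psi}{\kappa},
\end{equation}
where
\[
\varphi=\gamma x\Big(1+\frac1\kappa\Big)-B,\qquad \psi=1+\kappa+\gamma(1-p).
\]
With $m=(p-1)/k$, differentiation gives
\begin{equation}\label{id}
\varphi'=\gamma\Big(1-\frac mD\Big),\qquad
\psi=\kappa\varphi'+1-\beta\kappa,\qquad
m'=\frac{2-(1-2\eps)x}{(1+\eps x)^4\,k}.
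\end{equation}
The equilibria of \eqref{L} are the points $(x,0)$ with $\varphi(x)=0$. The
Jacobian there has determinant $g'(x)$ and trace $-f(x)$.

\begin{lm}\label{lm-tri}
The triangle $\Delta=\{c\ge0,\ x\ge0,\ x+Bc\le B\}$ is positively invariant, and
all equilibria lie in its interior. On $\Delta$ we have
$y\le\beta x-\varphi(x)$.
\end{lm}

\begin{proof}
On the three sides we have, respectively, $\dot c=1$, $\dot x=BDc\ge0$ and
$\dot x+B\dot c=-\beta x\le0$. At an equilibrium, $c=1/(1+\kappa)$,
$x=B(1-c)/\gamma>0$ and $x+Bc=B-\beta x$. The last assertion is a restatement of
$x+Bc\le B$.
\end{proof}

For the rest of Sections 2 and 3 assume $0\le\eps<1/4$. Let $s_-<s_+$ be the
positive roots of $p=1$, with $s_-=1$ and $s_+=\infty$ if $\eps=0$. Let
$s_*=2/(1-2\eps)$. Since $p(s_*)=2-4\eps>1$, we have $s_-<s_*<s_+$.

For $s\in(s_-,s_*]$ and small $\mu,\nu$, choose
\begin{equation}\label{par}
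D=m(s),\qquad \beta=\frac{1-\nu}{p(s)-1},\qquad
B=\gamma s\Big(1+\frac1{\kappa(s)}\Big)-\mu ,
\end{equation}
and write $\lambda=(s,\mu,\nu)$. By \eqref{id},
\[
\varphi(s)=\mu,\qquad \varphi'(s)=0,\qquad \psi(s)=\nu .
\]
When $\mu=\nu=0$, we have $\kappa(s)=1/\beta$ and $B=\gamma^2s$.

\begin{lm}\label{lm-eq}
Let $s\in(s_-,s_*)$ and $\mu=\nu=0$. Besides $s$, the function $g$ has exactly
one zero $x_3$. This zero is simple, $x_3>s$, and $(x-x_3)g(x)>0$ for
$x\ne s,x_3$. Near $s$,
\begin{equation}\label{cusp}
g(x)=-(x-s)^2A_1(x),\qquad f(x)=-(x-s)A_2(x),
\end{equation}
with positive analytic functions $A_1,A_2$. For small $(\mu,\nu)$, the double
zero $s$ disappears if $\mu<0$. If $\mu>0$, it splits into $x_1<s<x_2$ with
$g'(x_1)>0>g'(x_2)$.
\end{lm}

\begin{proof}
By \eqref{id}, $m$ increases up to $s_*$ and then decreases to a nonpositive
limit. Hence $\varphi$ increases up to $s$, then decreases, and finally increases
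to $+\infty$. Moreover, $\varphi''(s)=-\gamma m'(s)/D<0$ and
$\psi'(s)=\kappa(s)\varphi''(s)-\beta\kappa'(s)<0$. All assertions follow.
\end{proof}

We call $(s,0)$ the \emph{cusp} when $\mu=\nu=0$. The next lemma describes a more
degenerate limit, in which $\eps\to1/4$ and $\beta\to\infty$.

\begin{lm}\label{lm-scale}
Let $a<b$ and $\ell$ be real numbers, and put
\begin{equation}\label{G}
G(z)=\tfrac12z^2\big((z-a)^2-1\big),\qquad f_0(z)=z^2-bz+\ell .
\end{equation}
For every $\eps<1/4$ close to $1/4$ there is a point of $\mathcal G$ at which an
affine change of coordinates and a positive rescaling of time transform
\eqref{L} into
\begin{equation}\label{NH}
\dot z=w,\qquad \dot w=-G'(z)-K\sqrt\delta\,f_0(z)w+O(\delta).
\end{equation}
Here $K>0$ is a constant, $\delta\sim1-4\eps$, and the remainder is uniform,
with its derivatives, on compact sets.
\end{lm}

\begin{proof}
For constants $\rho,\sigma,\tau$ and small $\delta>0$, define $\eps,\beta,D,B$ by
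\[
1-4\eps=\delta+\rho\delta^2,\qquad \beta=\frac1\delta,\qquad
\kappa(s_*)=\delta+\sigma\delta^2,\qquad \varphi(s_*)=\tau\delta .
\]
Let $x=s_*+\delta X$. At $s_*$ we have $km=1-4\eps$, $m'=0$,
$km''=-(1-2\eps)^5$ and $k'/k=(1-2\eps)^2$. Therefore
\[
k(s_*)m(x)=\delta+\Big(\rho-\frac{X^2}{64}\Big)\delta^2+O(\delta^3),\qquad
\beta\kappa(x)=1+\Big(\sigma+\frac X4\Big)\delta+O(\delta^2).
\]
Now \eqref{id} gives $\varphi'(x)=\sigma-\rho+X^2/64+O(\delta)$, and so
\[
g=\frac{X^3}{192}+(\sigma-\rho)X+\tau+O(\delta),\qquad
f=\frac{X^2}{64}-\frac X4-\rho+O(\delta).
\]
With $y=\sqrt\delta\,Y$ and $t=\sqrt\delta\,t_1$, system \eqref{L} reads
$\dot X=Y$, $\dot Y=-g-\sqrt\delta fY$.

Finally put $X=16(z-a/2)/(b-a)$. The inflection point $X=0$ of the cubic goes to
the inflection point $a/2$ of $G'$. The vertex $X=8$ of the quadratic goes to the
vertex $b/2$ of $f_0$. We can therefore choose $\rho$, and then $\sigma$ and
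$\tau$, so that these polynomials are positive multiples of $f_0$ and $G'$.
Rescaling $Y$ and time gives \eqref{NH}.
\end{proof}

\section{Limit cycles and global bifurcations of system \eqref{R}}

Until the end of Proposition \ref{pro-eight}, $\eps$ is fixed and the parameters
are given by \eqref{par} with $s<s_*$. The letters $C,C_1$ denote positive
constants which may change from line to line.

An orbit of \eqref{L} in the upper or lower half-plane is a graph
$y=\pm V_\pm(x)$, where $V_\pm>0$ and
\begin{equation}\label{V}
V_\pm V_\pm'=-g\mp fV_\pm .
\end{equation}
On compact $x$-intervals $|(V_\pm^2)'|\le C(1+V_\pm^2)$, so solutions do not blow
up. As $x$ increases, a solution can end only by tending to zero, at a point
where $g\ge0$.

\begin{lm}\label{lm-loc}
Let $\mu=\nu=0$. There is $r>0$ such that, for $|\xi-s|<r$, each equation
\eqref{V} has a unique positive solution $V_\pm(x;\xi)$ on $(\xi,s+r]$ which tends
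to $0$ at $\xi$. It satisfies
\begin{equation}\label{est}
\Gamma\le V_\pm^2\le3\Gamma,\qquad \Gamma:=-\int_\xi^xg .
\end{equation}
The separatrices $V_\pm(x;s)$ depend analytically on $s$ for $x>s$.
\end{lm}

\begin{proof}
By \eqref{cusp}, $f^2\le C|g|$ near $s$. For small $r$, the Cauchy--Schwarz
inequality gives $\int_\xi^x|f|\le\sqrt\Gamma/4$. Let $V$ be a solution which
tends to $0$ at $\xi$, and let $N$ be its maximum on $[\xi,x]$. Integrating
\eqref{V}, we get $N^2\le2\Gamma+N\sqrt\Gamma/2$, so $N\le2\sqrt\Gamma$. Hence
$|V^2-2\Gamma|\le\Gamma$. This proves \eqref{est} and shows that $V$ extends to
$s+r$. If $\xi\ne s$, the point $(\xi,0)$ is regular, and existence and
uniqueness are clear.

If $\xi=s$, put $x=s+\zeta^2$ and $V_\pm=\zeta^3Z$. The solutions of \eqref{V}
become orbits of
\[
\dot\zeta=\zeta,\qquad
\dot Z=\frac{2A_1(s+\zeta^2)}{Z}-3Z\pm2\zeta A_2(s+\zeta^2).
\]
The only nonempty compact invariant subset of $\{\zeta=0,\,Z>0\}$ is the point
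$Z=\sqrt{2A_1(s)/3}$. It is a saddle with eigenvalues $1$ and $-6$. By
\eqref{est}, $Z$ stays between positive constants as $\zeta\to0$. So the required
solution is exactly the branch $\zeta>0$ of the unstable manifold, and this
manifold depends analytically on $s$.
\end{proof}

Call $\xi<x_3$ \emph{admissible} if both equations \eqref{V} have solutions
$V_\pm(x;\xi)$ which are positive on $(\xi,x_3)$ and tend to $0$ at $\xi$. The
points in Lemma \ref{lm-loc} are admissible. So is every $\xi$ such that $g<0$ on
$(\xi,x_3)$ and $(\xi,0)$ is a regular point or a hyperbolic saddle. In all these
cases the solutions are unique.

Let $u_\pm(\xi)\in[x_3,\infty]$ be the right ends of their maximal intervals. We
use only points $\xi$ close to $s$. Then $(\xi,0)$ is interior to $\Delta$, so
$u_+<\infty$. Define the displacement
\[
d(\xi)=d(\xi;\lambda):=u_+(\xi)-u_-(\xi)\in[-\infty,\infty).
\]

\begin{lm}\label{lm-cont}
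Suppose that, at the parameter $\lambda$, $g<0$ on $(\xi,x_3)$ and $(\xi,0)$ is a
regular point, a hyperbolic saddle or the cusp. Let
$(\lambda_n,\xi_n)\to(\lambda,\xi)$. Let $V_n$ solve one of the equations
\eqref{V} at $\lambda_n$, with $V_n>0$ on $(\xi_n,x_3(\lambda_n))$ and
$V_n(\xi_n+)\to0$. Then $V_n\to V_\pm(\cdot\,;\xi)$ on $(\xi,x_3)$, and the right
end of $V_n$ tends to $u_\pm(\xi)$.
\end{lm}

\begin{proof}
We have $V_n^2(x)\le C(V_n^2(\xi_n+)+x-\xi_n)$. On a compact subinterval of
$(\xi,x_3)$, the derivative $(V_n^2)'$ is bounded below by a positive constant
whenever $V_n$ is below some fixed level. Thus $V_n$ is locally bounded away from
zero on $(\xi,x_3)$, uniformly for large $n$. Every subsequential limit is
therefore a positive solution which tends to $0$ at $\xi$. By uniqueness it is
$V_\pm(\cdot\,;\xi)$.

If $x_3<u_\pm<\infty$, the ends converge because the orbit crosses the $x$-axis
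transversally. If $u_\pm=\infty$, they converge by continuous dependence. If
$u_\pm=x_3$, the orbit tends to $(x_3,0)$ without spiralling. Since $g'(x_3)>0$,
this point is a hyperbolic node, attracting in the relevant time direction.
Nearby orbits of nearby systems then enter a small neighborhood of it and remain
there, so their ends tend to $x_3$.
\end{proof}

Let $\xi$ be admissible with $g(\xi)<0$ and $x_3<u_\pm<\infty$. The variational
equation for $V_\pm^2/2$ gives
\begin{equation}\label{var}
V_\pm\,\partial_\xi V_\pm=g(\xi)\exp\Big(\mp\int_\xi^x\frac f{V_\pm}\Big).
\end{equation}
As $x\to u_\pm$, the left side tends to $g(u_\pm)u_\pm'$. Hence $u_\pm'<0$ and
\begin{equation}\label{dp}
d'(\xi)=|u_-'|\Big(1-\frac{g(u_-)}{g(u_+)}e^{-I(\xi)}\Big),\qquad
I(\xi):=\int_\xi^{u_+}\frac f{V_+}+\int_\xi^{u_-}\frac f{V_-}.
\end{equation}
Note that $I(\xi)$ is the integral of $f\dd t$ along the two arcs. These arcs and
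the segment of the $x$-axis between $u_-$ and $u_+$ form a Jordan curve
$\Sigma_\xi$. The flow crosses the segment outwards if $d(\xi)>0$ and inwards if
$d(\xi)<0$.

\begin{lm}\label{lm-PB}
Let $\xi'<\xi$ be points for which the curves $\Sigma_{\xi'},\Sigma_\xi$ are
defined.
\begin{description}
\item[(a)] Suppose that no equilibrium lies between the two curves. If
$d(\xi')<0<d(\xi)$, a stable limit cycle lies between them. If
$d(\xi')>0>d(\xi)$, an unstable one does.
\item[(b)] If $d(\xi)>0$ and $\Sigma_\xi$ surrounds all equilibria, then a stable
limit cycle surrounds $\Sigma_\xi$.
\item[(c)] Near a stable (unstable) limit cycle, every system with sufficiently
close parameters has a stable (unstable) limit cycle.
\end{description}
\end{lm}

\begin{proof}
In (a), take the region between the curves, and reverse time in the second case.
In (b), take the part of $\Delta$ outside $\Sigma_\xi$. In (c), take a thin
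trapping annulus around the cycle, again reversing time if necessary. Each region
is compact, positively invariant and free of equilibria. By the
Poincar\'e--Bendixson Theorem it contains closed orbits, and they all surround
its inner boundary. There are finitely many, because the field is analytic and a
period annulus cannot end at a closed orbit. The innermost one attracts from
inside and the outermost one attracts from outside. Hence one of them attracts
from both sides.
\end{proof}

We now follow the two separatrices along the curve of cusps. Put
$\Lambda(s)=d(s;(s,0,0))$.

\begin{lm}\label{lm-ends}
$\Lambda(s)>0$ for $s$ near $s_*$, and $\Lambda(s)<0$ for $s$ near $s_-$.
\end{lm}

\begin{proof}
For the parameter $s=s_*$, \eqref{id} shows that $g>0$ on $(s_*,\infty)$ and
$f'(s_*)<0$. Fix a small $r>0$. For $s<s_*$ close to $s_*$, we then have $f<0$ on
$(s,s_*+r]$. Moreover, $\Gamma(x)=-\int_s^xg$ has a first zero
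$\bar x\in(s,s_*+r)$. By \eqref{V}, $V_+^2>2\Gamma$ and $V_-^2<2\Gamma$ on
$(s,\bar x]$, as long as these solutions exist. Hence $u_-\le\bar x<u_+$.

Next let $s\to s_-$, so that $\beta\to\infty$. We use the inequality
\begin{equation}\label{Vm}
V_-'=f-g/V_->f\qquad\text{on }(s,x_3).
\end{equation}

Suppose first that $\eps>0$. Locally uniformly,
\[
\frac{\varphi(x)}{\gamma^2}=\frac x\gamma+\frac\beta\gamma\,\frac{xk(s)}{k(x)}-s
\ \longrightarrow\ \varphi_0(x):=\frac{xk(s_-)}{k(x)}-s_- .
\]
The function $\varphi_0$ vanishes at $s_-$, decreases on $(s_-,s_+)$ and tends to
$+\infty$. So $x_3$ remains bounded, $x_3>s_+$, and
$-\varphi(s_+)\ge C_1\beta^2$. By \eqref{id}, $f>\varphi'-\beta$. For large
$\beta$, \eqref{Vm} and Lemma \ref{lm-tri} now give
\[
V_-(x_3)\ge-\varphi(s_+)-\beta(x_3-s_+)>\beta x_3\ge V_+(x_3).
\]
For $x>x_3$ we have $p<1$, hence $f>0$ and
$(V_-^2-V_+^2)'=2f(V_-+V_+)>0$. Thus $u_+<u_-$.

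Suppose now that $\eps=0$. Then $s=1+1/\beta$ and $\kappa=e^{x-s}/\beta$. For
large $\beta$ and $x\ge\beta/4$ we have $\kappa\ge2\gamma x\ge1$, and consequently
\[
f\ge\tfrac12,\qquad \varphi\le2\gamma x-\gamma^2s,\qquad
g\le2\gamma\beta xe^{s-x}.
\]
The second inequality gives $x_3>\beta/2$. The first, with \eqref{Vm}, then gives
$V_-(x_3)\ge\beta/8$. For $x>x_3$ we have $(V_-^2)'\ge-2g$, and
$\int_{x_3}^\infty g\to0$ by the third inequality. Thus $u_-=\infty>u_+$.
\end{proof}

\begin{pro}\label{pro-loop}
There is $s_0\in(s_-,s_*)$ such that system \eqref{L} has a cuspidal loop
surrounding $(x_3,0)$ at $\lambda_0=(s_0,0,0)$. Moreover, $(s-s_0)\Lambda(s)>0$
for all $s\ne s_0$ close to $s_0$.
\end{pro}

\begin{proof}
By Lemma \ref{lm-cont}, $\Lambda$ is continuous with values in
$[-\infty,\infty)$. At a zero of $\Lambda$ we have $u_+=u_->x_3$, since a node
cannot both attract and repel. The separatrices then form a loop, and $\Lambda$
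is analytic near this zero by Lemma \ref{lm-loc} and transversality. It follows
that the set of points near which $\Lambda$ vanishes identically is open and
closed. It is empty by Lemma \ref{lm-ends}. So the zeros are isolated. By the same
lemma they are finite in number, and $\Lambda$ passes from negative to positive
values at one of them.
\end{proof}

From now on $\lambda$ is close to $\lambda_0$ and $\xi$ is close to $s_0$. By
Lemma \ref{lm-cont}, $x_3<u_\pm(\xi)<\infty$ for all such admissible $\xi$. Let
$I_0$ be the integral of $f\dd t$ along the loop. It converges by \eqref{cusp}
and \eqref{est}. We do not need to know its sign.

\begin{lm}\label{lm-stab}
Let $\lambda=\lambda_0$, and let $\xi\ne s_0$ be close to $s_0$.
\begin{description}
\item[(a)] If $I_0\ge0$, then $d(\xi)>0$ for $\xi>s_0$.
\item[(b)] If $I_0<0$, then $(\xi-s_0)d(\xi)<0$.
\end{description}
\end{lm}

\begin{proof}
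Translate $s_0$ to $0$. By \eqref{cusp} and \eqref{est}, for $2|\xi|\le x\le r$,
\begin{equation}\label{tail}
\int_\xi^x\frac{|f|}{V_\pm}\le C\int_\xi^x\frac{|v|\dd v}{\sqrt{v^3-\xi^3}}
\le C\sqrt x .
\end{equation}
Indeed, the part over $[\xi,2|\xi|]$ is a constant times $\sqrt{|\xi|}$ by
scaling, and beyond it the integrand is $O(v^{-1/2})$. Away from the cusp, the
arcs converge to regular arcs of the loop. Hence $I(\xi)\to I_0$ as $\xi\to0$.
Also $d(\xi)\to0$ and $g(u_-)/g(u_+)\to1$. If $I_0\ne0$, \eqref{dp} shows that
$d'$ has the sign of $I_0$ on both sides of $0$, which proves the assertion.

Let $I_0=0$ and $\xi>0$. We compare the divergence integrals through the
monotonicity of $q=f/g$. This device is classical \cite{Z}; see also
\cite[Lemma 3.7]{CCTW}. Decrease $r$ so that $q'\le-C_1x^{-2}$ on $(0,r]$, which
is possible by \eqref{cusp}.

Put $W_\xi=V_+(\cdot\,;\xi)+V_-(\cdot\,;\xi)$, extended by zero on $[0,\xi]$.
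Orbits do not cross, so $W_\xi\le W_0$. By \eqref{V},
$W_\xi'=-g(1/V_++1/V_-)$ for $x>\xi$, and therefore
\[
\int_\xi^r f\Big(\frac1{V_+}+\frac1{V_-}\Big)
=-q(r)W_\xi(r)+\int_0^rq'W_\xi .
\]
This also holds for $\xi=0$, because $qW_0=O(\sqrt x)$.

By \eqref{var} and \eqref{tail}, $V_\pm(r;\xi)-V_\pm(r;0)=O(\xi^3)$. The ends
$u_\pm$ and the part of $I$ over $x\ge r$ depend smoothly on $V_\pm(r)$, so they
also change by $O(\xi^3)$. Since $W_0\ge C_1x^{3/2}$ by \eqref{est}, we obtain
\[
I(\xi)=\int_0^r|q'|(W_0-W_\xi)+O(\xi^3)
\ge\int_0^\xi|q'|W_0+O(\xi^3)\ge C_1\sqrt\xi .
\]
On the other hand, $g(u_-)/g(u_+)=1+O(\xi^3)$. Thus $d'(\xi)>0$ by \eqref{dp},
and $d(\xi)>0$.
\end{proof}

We first unfold the loop by removing the cusp.

\begin{pro}\label{pro-one}
Arbitrarily close to $\lambda_0$ there are parameters for which system \eqref{L}
has a unique equilibrium and the following limit cycles, listed from inside to
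outside:
\begin{description}
\item[(a)] a stable, an unstable and a stable one, if $I_0\ge0$;
\item[(b)] an unstable, a stable, an unstable and a stable one, if $I_0<0$.
\end{description}
\end{pro}

\begin{proof}
Fix $\xi_0<s_0<\xi_1$ so close to $s_0$ that Lemma \ref{lm-stab} applies. The
signs given by that lemma persist for $\lambda$ near $\lambda_0$. Take $\eta>0$
small, and then $\nu\ne0$ small.

For small $\mu<0$ the equilibrium is unique. By Lemma \ref{lm-cont} and
Proposition \ref{pro-loop}, the continuous function $s\mapsto d(s;(s,\mu,\nu))$
has opposite signs at $s_0-\eta$ and $s_0+\eta$. So there is $s=s(\mu)$ between
them for which the orbit through $(s,0)$ is closed.

We claim that $\nu\oint f\dd t\to+\infty$ along these orbits as $\mu\to0^-$.
Passing to a subsequence, assume that $s(\mu)\to\bar s$. Choose a small $r>0$
such that $\nu f\ge C_1$ on $[\bar s-r,\bar s+r]$. The time spent in this strip
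tends to infinity, because $(s(\mu),0)$ tends to an equilibrium of the limiting
system. The remaining time is bounded. To see this, fix $\hat x\in(\xi_1,x_3)$.
On $[\bar s+r,\hat x]$ the speeds $V_\pm$ are bounded below, as in the proof of
Lemma \ref{lm-cont}. In $x\ge\hat x$ the orbit is close to a fixed regular arc of
the loop. This proves the claim.

By \eqref{dp}, for small $\mu<0$ the function $\xi\mapsto d(\xi)$ has a simple
zero at $s$, and its derivative there has the sign of $\nu$. Take $s'<s<s''$
close to $s$. If $I_0\ge0$, choose $\nu<0$. The signs of $d$ at $\xi_1,s'',s'$
are then $+,-,+$. If $I_0<0$, choose $\nu>0$. The signs of $d$ at
$\xi_1,s'',s',\xi_0$ are then $-,+,-,+$. In both cases Lemma \ref{lm-PB}(a) and
(b) give the stated cycles.
\end{proof}

When $I_0\ge0$, we obtain four cycles by splitting the cusp instead.

\begin{pro}\label{pro-eight}
Let $I_0\ge0$. Arbitrarily close to $\lambda_0$ there are parameters for which
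system \eqref{L} has a stable and an unstable limit cycle around $(x_3,0)$ alone,
an unstable limit cycle around $(x_1,0)$ alone, and a stable limit cycle around
all three equilibria.
\end{pro}

\begin{proof}
By Lemma \ref{lm-stab}, fix $\xi_1>s_0$ with $d(\xi_1)>0$ for all $\lambda$ near
$\lambda_0$. Fix a small interval $J=[s_0-r,s_0+r]$ on which $f'\le-C_1$ and
$g''\le-C_1$ for these $\lambda$. For small $\omega>0$, put $x_1=s-\omega$ and
\[
D=m(s),\qquad \gamma=\frac{1+\kappa(x_1)}{p(x_1)-1},\qquad
B=\gamma x_1\Big(1+\frac1{\kappa(x_1)}\Big).
\]
Then $f(x_1)=g(x_1)=0$. This is a continuous subfamily of \eqref{par} with
$\mu>0$, and $(\mu,\nu)\to0$ as $\omega\to0$, uniformly for $s$ near $s_0$. The
saddle $(x_2,0)$ has trace $-f(x_2)>0$.

Take $\eta>0$ small, and then $\omega$ small. By Lemma \ref{lm-cont}, $d(x_2)$ is
continuous in $s$, negative at $s_0-\eta$ and positive at $s_0+\eta$. Let $s_1$ be
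its largest zero between these values, and set $s=s_1$.

\emph{Step 1: a stable cycle around $(x_3,0)$.}
The saddle has a homoclinic loop around $(x_3,0)$. A homoclinic loop of a
hyperbolic saddle with positive trace repels the nearby orbits on its monodromic
side \cite{ALGM}, which here is the inside. Hence $d(\xi_2)<0$ for some
$\xi_2\in(x_2,\xi_1)$. By Lemma \ref{lm-PB}(a), a stable limit cycle lies between
$\Sigma_{\xi_1}$ and $\Sigma_{\xi_2}$.

\emph{Step 2: a Dulac function.}
Let $\chi=f'(x_1)/g'(x_1)$, so that $\chi\to-\infty$ as $\omega\to0$. For small
$\omega$ the function $f-\chi g$ is strictly concave on $J$, and it has a double
zero at $x_1$. Thus it is negative on $J\setminus\{x_1\}$. Let $F'=f$. The vector
field \eqref{L}, multiplied by $e^{-\chi(y+F(x))}$, has divergence
\[
e^{-\chi(y+F(x))}(\chi g-f)>0\qquad (x\in J,\ x\ne x_1).
\]
Hence the strip $J\times\mathbb R$ contains no compact positively invariant set of
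positive area. The equilibrium $(x_1,0)$ has nonzero imaginary eigenvalues. It can
be neither a center nor a stable focus, so it is an unstable focus.

\emph{Step 3: a stable cycle around all equilibria.}
Consider the two separatrices on the left of the saddle. They are graphs
$y=\pm V(x)$ which continue to the left past $x_1$, because $g>0$ on $(x_1,x_2)$
and $(x_1,0)$ is a focus.

We claim that they reach the $x$-axis within $J$. As $\lambda\to\lambda_0$ we have
$x_2-x_1\to0$, and so $V(x_1)=o(1)$. For $x<x_1$, \eqref{V} gives $-V'\le|f|$.
Thus $V\le Cr^2+o(1)$ on $J$ to the left of $x_1$. If $V$ existed up to $s_0-r$,
then \eqref{cusp} and \eqref{V} would give
\[
\tfrac12V^2(s_0-r)\le o(1)+\int_{s_0-r}^{x_1}\big(g+|f|V\big)
\le-C_1r^3+Cr^4+o(1).
\]
The constants do not depend on $r$. The right side is negative if $r$ was fixed
small enough and $\lambda$ is close to $\lambda_0$. This proves the claim.

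Let $\xi_u$ and $\xi_s$ be the abscissas at which the unstable (lower) and the
stable (upper) separatrix reach the axis. If $\xi_u\ge\xi_s$, these arcs and the
segment $[\xi_s,\xi_u]$ would bound a positively invariant region, contrary to
Step 2. Thus $\xi_u<\xi_s$.

For $\xi$ slightly less than $\xi_u$, both arcs through $(\xi,0)$ pass outside
these separatrices, so $\xi$ is admissible. As $\xi\to\xi_u^-$ we have
$V_-(x_2;\xi)\to0$, and hence $u_-(\xi)\to u_-(x_2)$ by Lemma \ref{lm-cont}. The
upper arc through $(\xi_u,0)$ passes strictly above the saddle. So $u_+(\xi)$ has
a limit greater than $u_+(x_2)=u_-(x_2)$. Therefore $d(\xi)>0$ for $\xi$ close to
$\xi_u$. By Lemma \ref{lm-PB}(b), a stable limit cycle surrounds all three
equilibria.

\emph{Step 4: two unstable cycles.}
Increase $s$ slightly, keeping $\omega$ fixed. The two stable cycles and the
inequality $d(\xi_2)<0$ persist, and Step 2 still applies. By the choice of $s_1$,
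now $d(x_2)>0$. So $d(\xi_3)>0$ for some $\xi_3\in(x_2,\xi_2)$, and an unstable
limit cycle lies between $\Sigma_{\xi_2}$ and $\Sigma_{\xi_3}$.

Finally, fix a small closed curve around the unstable focus $(x_1,0)$ which the
flow crosses transversally outwards. Decrease $\gamma$ slightly, and adjust $B$ so
that $\varphi(x_1)=0$. Since $p(x_1)>1$, this makes $\psi(x_1)>0$, and $(x_1,0)$
becomes a sink. The argument of Lemma \ref{lm-PB} gives an unstable limit cycle
inside the small curve. The other three cycles persist.
\end{proof}

We turn to system \eqref{NH}. Let $0<a<1$ and $H=w^2/2+G(z)$. The level $H=0$ is
the figure eight $|w|=|z|\sqrt{1-(z-a)^2}$. The center in its right lobe has
abscissa $z_a=(3a+\sqrt{a^2+8})/4$. The Melnikov functions for the outer ovals
and for the ovals in the right lobe are
\[
M(h)=\iint_{H<h}f_0\dd z\dd w\quad(h\ge0),\qquad
M_R(h)=\iint_{H<h,\ z>0}f_0\dd z\dd w\quad(G(z_a)<h\le0).
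\]
The following configuration is the one found in \cite{DL}.

\begin{lm}\label{lm-Mel}
There are $a\in(0,1)$, $b>a$ and $\ell$ such that $M$ changes sign at least four
times on $(0,\infty)$ and $M_R$ changes sign on $(G(z_a),0)$.
\end{lm}

\begin{proof}
For $h>0$,
\[
M'(h)=2\int_{G<h}\frac{f_0\dd z}{\sqrt{2(h-G)}}.
\]
First take $\ell=0$ and $b>0$. Write $a=\sin\theta$ with $0<\theta<\pi/2$, and let
\[
J_i=\int_{a-1}^{a+1}{\rm sgn}(z)\,z^i\sqrt{1-(z-a)^2}\dd z,\qquad
b_0(a)=\frac{J_3}{J_2},\qquad b_1(a)=\sin\theta+\frac{\cos\theta}{\theta}.
\]
Here $J_2>0$, as one sees by pairing points symmetric about $a$. The substitution
$z=a+\sin\alpha$ gives
\begin{equation}\label{M01}
M(0)=2J_2(b_0-b),\qquad M'(0+)=4\theta(b_1-b).
\end{equation}

We need one more term. Near $z=0$ write $f_0=q_0G'$, where
\[
q_0(z)=\frac{z-b}{2z^2-3az+a^2-1},\qquad
q_0'(0)=\frac{a^2-1-3ab}{(1-a^2)^2}<0 .
\]
Choose an increasing local coordinate $v$ with $G=-v^2/2$. The odd part of $q_0$
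in $v$ is $-Av+O(v^3)$ with $A>0$. For a small fixed $v_0$, the contribution of
$|v|\le v_0$ to $M'(h)$ is
\[
2\int_{-v_0}^{v_0}\frac{Av^2+O(v^4)}{\sqrt{2h+v^2}}\dd v
={\rm const}+2Ah\ln h+O(h).
\]
The rest of $M'(h)$ comes from regular arcs and is smooth at $h=0$. Hence
\begin{equation}\label{M2}
M'(h)=M'(0+)+2Ah\ln h+O(h),\qquad A>0 .
\end{equation}

At $a=\sqrt3/2$, elementary integration gives
\[
J_2=\frac\pi3+\frac{29\sqrt3}{96},\qquad
J_3=\frac{\sqrt3\,\pi}4+\frac{653}{960},\qquad
b_1=\frac{\sqrt3}2+\frac3{2\pi},
\]
so that $b_0<1.31<b_1<1.35<z_a$. As $a\to1$, we have $b_0\to7/5$ and $b_1\to1$.
Let $a_*$ be the smallest zero of $b_1-b_0$ in $(\sqrt3/2,1)$. The function $b_1$
decreases, since $\theta\cos\theta<\sin\theta$, and $z_a$ increases. Thus
$a_*<b_1(a_*)<z_{a_*}$.

Start from $a=a_*$, $b=b_0(a_*)$, $\ell=0$. Then $f_0(z_a)>0$, so $M_R>0$ near the
center. Since $M(0)=0$ and $f_0>0$ for $z<0$, we have $M_R(0)<0$. So $M_R$ changes
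sign. By \eqref{M01} and \eqref{M2}, $M(h_1)<0$ for some small $h_1>0$. Also
$M(h_0)>0$ for some large $h_0$, because the term $z^2$ of $f_0$ dominates.

We now make three successive perturbations. Each is so small that $b>a$ and all
the strict signs already obtained are preserved.
\begin{description}
\item[(i)] Decrease $a$ and keep $b=b_0(a)$. Then $M(0)=0<M'(0+)$, so
$M(h_2)>0$ for some $h_2\in(0,h_1)$.
\item[(ii)] Take $\ell<0$ and adjust $b$ to keep $M(0)=0$, which is possible as
$J_2\ne0$. The coefficient of $\ell$ in $M'(h)$ is the period of the oval, and it
tends to $+\infty$ as $h\to0^+$. So $M(h_3)<0$ for some $h_3\in(0,h_2)$.
\item[(iii)] Increase $\ell$. Then $M(0)>0$, so $M(h_4)>0$ for some
$h_4\in(0,h_3)$.
\end{description}
The signs of $M$ at $h_4<h_3<h_2<h_1<h_0$ alternate.
\end{proof}

\section{Proofs of Theorems \ref{mr1} and \ref{mr2}}

\noindent{\bf Proof of Theorem \ref{mr1}.}
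If $\eps\ge1/4$, then $p\le1/(4\eps)\le1$, and so $\psi>0$. The divergence $-f$ of
\eqref{L} is negative on the half-plane $1+\eps x>0$. By Bendixson's criterion
there are no closed orbits.

Let $0\le\eps<1/4$. Proposition \ref{pro-one} gives a point of $\mathcal G$ at
which {\bf(a)} holds. A point at which {\bf(b)} holds is given by Proposition
\ref{pro-one}(b) if $I_0<0$, and by Proposition \ref{pro-eight} if $I_0\ge0$. By
Lemma \ref{lm-PB}(c), the cycles persist in neighborhoods of these points. In
{\bf(a)} the equilibrium remains unique, because the local maximum of $\varphi$
remains negative. \hfill$\Box$

\medskip
\noindent{\bf Proof of Theorem \ref{mr2}.}
Take $a,b,\ell$ from Lemma \ref{lm-Mel} and apply Lemma \ref{lm-scale}. Along
\eqref{NH} we have $\dot H=-K\sqrt\delta f_0(z)w^2+O(\delta)$. By Green's formula,
the change of $H$ in one turn near the outer oval $H=h$ is
\[
-K\sqrt\delta\,M(h)+O(\delta),
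\]
uniformly on compact subsets of $(0,\infty)$. The same formula holds with $M_R$ in
the right lobe. Hence, for all small $\delta$, the displacement changes sign at
least four times on the outer annulus and at least once in the right lobe. It is
analytic, so these sign changes give five stable or unstable limit cycles. They
persist by Lemma \ref{lm-PB}(c). The four outer cycles surround the three
equilibria near the critical points of $H$, and the fifth surrounds only one.
Lemma \ref{lm-scale} covers every $\eps<1/4$ sufficiently close to $1/4$, which
completes the proof. \hfill$\Box$

\section{Examples and discussions}

The proofs indicate where the cycles lie in the parameter space.

\begin{exmp}
For $\eps=0$, the curve of cusps is
\[
B=\frac{(1+\beta)^3}{\beta},\qquad D=\frac1\beta\,e^{-1-1/\beta},\qquad \beta>1 .
\]
By Proposition \ref{pro-loop}, a cuspidal loop occurs at some point of this curve.
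Every neighborhood of that point contains birhythmic reactors with a unique steady
state, and reactors with four limit cycles.
\end{exmp}

\begin{exmp}
Since $k(s_*)=e^2$, the parameters constructed for Theorem \ref{mr2} satisfy
\[
\beta\sim\frac1{1-4\eps},\qquad D\sim e^{-2}(1-4\eps),\qquad
B\sim\frac4{(1-4\eps)^2}\qquad\text{as }\eps\to\tfrac14 .
\]
All five cycles lie in a strip $|x-4|=O(1-4\eps)$.
\end{exmp}

The second example requires strong cooling and a low activation energy. Theorem
\ref{mr1}, in contrast, applies to the large activation energies that are usual in
practice. Both constructions use successively smaller perturbations, so the open
parameter sets may be very thin. We give no estimate of their size.

\section{Conclusions}

For the classical stirred tank reactor, the existence of an oscillation, the
existence of two stable oscillations around a unique steady state, and the
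existence of four limit cycles all have the same threshold $E/(RT_0)=4$, provided
that the other parameters may be chosen freely. In particular, birhythmicity needs
neither a second reaction nor a third state variable. Just above the threshold
the reactor can have five limit cycles. It remains open whether four is the
maximum for $\eps=0$, and whether five is the maximum for the full model.

\end{document}
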